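\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cory}[equation]{Corollary}
\newtheorem{propn}[equation]{Proposition}

\newcommand\sym[1]{\mathfrak{S}_{#1}}
\newcommand\alt[1]{\mathfrak{A}_{#1}}
\newcommand\hsym[1]{\hat{\mathfrak{S}}_{#1}}
\newcommand\halt[1]{\hat{\mathfrak{A}}_{#1}}
\newcommand\F{\mathbb F}
\newcommand\calc{\mathcal C}
\newcommand\la{\lambda}
\newcommand\sd{\mathbin\triangle}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\DeclareMathOperator{\rdim}{rdim}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Faithful representations of double covers in characteristic $2$]{The smallest faithful representations of the double covers of the symmetric and alternating groups in characteristic $2$}
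\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the least dimension of a faithful representation of a double cover of $\sym n$ or $\alt n$ over a field of characteristic $2$ is $n^4/12+O(n^3)$. In every other characteristic this dimension is exponential in $n$. The upper bound comes from an explicit module over $\F_2$. For the lower bound we show that, when $n\geq24$, every faithful module has a composition factor labelled either by $(n-4,3,1)$ or by a partition with first part at most $n-5$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The double covers $\hsym n$ and $\halt n$ of the symmetric and alternating groups go back to Schur \cite{schur}, and one of their best-known features is that their faithful representations are very large. For a finite group $G$ and a field $\F$, let $\rdim_\F G$ denote the least dimension of a faithful $\F G$-module. Wagner \cite{wagner} proved an exponential lower bound for $\rdim_\F\halt n$ in every characteristic other than $2$. The exact value is the dimension of a basic spin module, by the following result of Kleshchev and Tiep.

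\begin{thm}[{\cite{kt}}]\label{odd}
Suppose $n\geq12$ and $\F$ is algebraically closed of characteristic different from $2$. Let $\kappa=1$ if $n$ is zero in $\F$, and $\kappa=0$ otherwise. Then
\[
\rdim_\F\hsym n=2^{\lfloor(n-1-\kappa)/2\rfloor},\qquad\rdim_\F\halt n=2^{\lfloor(n-2-\kappa)/2\rfloor}.
\]
\end{thm}

In characteristic $2$ the problem is of a different kind. The central involution $z$ acts trivially on every simple module, so it can only be seen in the way that composition factors are glued together. The obvious sources of modules are of no help: $z$ acts trivially on the $2$-modular reduction of a spin representation, and a faithful permutation representation has at least exponential degree, by Theorem \ref{odd}. Nor is $z$ detected by the results on small irreducible representations of symmetric groups \cite{jmin,mueller} or of extensions of simple groups \cite{ft,hl}.

Two neighbouring questions have been answered. Guralnick and Liebeck \cite{gl} found the order of growth of the least permutation degree of a non-split extension of $\alt n$. Reichstein and Shukla \cite{rs} showed that the essential dimension of the double covers, which is a lower bound for $\rdim$, falls from exponential to at most linear in characteristic $2$. But as far as we know, the growth of $\rdim_\F\halt n$ in characteristic $2$ has remained open, including the question of whether it is polynomial. Our main result determines this growth.

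\begin{thm}\label{main}
Suppose $\F$ is a field of characteristic $2$, and let $G$ be $\halt n$ or either double cover $\hsym n$. Then
\[
\rdim_\F G=\tfrac1{12}n^4+O(n^3).
\]
If $n$ is even, then $\rdim_\F G=\frac1{12}n^4-\frac56n^3+O(n^2)$. The implied constants are absolute.
\end{thm}

We do not find the exact value, and for odd $n$ we do not find the second term. Theorems \ref{odd} and \ref{main} together have the following immediate consequence.

\begin{cory}
The least dimension of a faithful representation of $\halt n$ over any field is $n^4/12+O(n^3)$, and for large $n$ it is attained only in characteristic $2$. The largest $n$ for which $\halt n$ embeds in $\GL_d(\F_2)$ is $(12d)^{1/4}+O(1)$.
\end{cory}

The two halves of Theorem \ref{main} come from the next two results.

\begin{thm}\label{mainupper}
Suppose $n\geq5$. Then each double cover $\hsym n$ has a faithful module over $\F_2$ of dimension at most $2\binom n4+2\binom n2+2$.
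\end{thm}

\begin{thm}\label{mainlower}
Suppose $n\geq24$, and let $M$ be a faithful module for $\halt n$ over an algebraically closed field of characteristic $2$. Then $M$ has a composition factor labelled by a partition $\la$ for which one of the following holds:
\begin{enumerate}
\item $\la=(n-4,3,1)$;
\item $\la_1\leq n-5$.
\end{enumerate}
\end{thm}

Theorem \ref{mainlower} places no bound on the composition length of $M$, so arbitrarily long iterated extensions have to be ruled out. By restricting and discarding blocks, we reduce to modules for $\halt{15}$ built from three simple modules. Using the Brauer construction at an elementary abelian subgroup, we show that the trivial module can occur at most three times in a suitable quotient of its projective cover. We then find all three occurrences in a module for $\alt{15}$, which leaves no room for $z$ to act. No computer calculations are needed.

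\section{Background}

Throughout the paper $k$ is an algebraically closed field of characteristic $2$, and we also write $k$ for the trivial module. Modules are finite-dimensional unless stated otherwise, and $[M:D]$ is the multiplicity of $D$ as a composition factor of $M$.

\subsection{The double covers}

For $\varepsilon\in\{0,1\}$, the double cover $\hsym n$ is generated by a central involution $z$ and elements $s_1,\dots,s_{n-1}$, with defining relations
\begin{equation}\label{rels}
s_i^2=z^\varepsilon,\qquad s_is_{i+1}s_i=s_{i+1}s_is_{i+1},\qquad s_is_j=zs_js_i\quad(|i-j|>1).
\end{equation}
The preimage $\halt n$ of $\alt n$ is independent of $\varepsilon$ up to isomorphism. For $n\geq5$ the group $\halt n$ is perfect, and every non-trivial normal subgroup of $\hsym n$ or $\halt n$ contains $z$. So a module for either group is faithful if and only if $z$ acts non-trivially.

\subsection{Simple modules in characteristic $2$}

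We follow \cite{jbook}, writing $S^\la$ for the Specht module and $D^\la$ for its simple head when $\la$ has distinct parts. Every simple $k\halt n$-module is a summand of the restriction to $\alt n$ of a unique $D^\la$, and we say that it is \emph{labelled} by $\la$. By Benson's theorem \cite[Theorem 1.1]{benson}, this restriction is simple whenever $\la_1-\la_2>2$, and we then denote it by $D^\la$ as well.

A simple module for $\hsym n$ or $\halt n$ lies in the principal block if and only if its label has the same $2$-core as $(n)$. We need two cases of this.

\begin{lemma}\label{blocks}
If $n\geq6$ is even, then $S^{(n-3,2,1)}$ lies outside the principal block. If $n$ is odd, then $S^{(n-j,j)}$ lies in the principal block if and only if $j$ is even.
\end{lemma}

\begin{proof}
In the first case the $2$-core is $(3,2,1)$. In the second it is $(1)$ for even $j$ and $(2,1)$ for odd $j$.
\end{proof}

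We also use the following known results.

\begin{thm}[{\cite[Theorem 23.13]{jbook}}]\label{twopart}
A Specht module $S^{(n-j,j)}$ labelled by a partition with distinct parts is simple over $k$ if and only if, in each column of the Young diagram, all hook lengths have the same $2$-adic valuation.
\end{thm}

In particular $S^{(13,2)}$, $S^{(11,4)}$, $S^{(6,1)}$ and $S^{(5,2)}$ are simple.

\begin{thm}[{\cite[Theorem 5]{jmin}}]\label{james}
If $n$ is sufficiently large and $\la_1\leq n-5$, then $\dim D^\la>n^4$.
\end{thm}

\begin{propn}[{\cite[\S4]{mueller}}]\label{mueller}
For even $n$, we have $\dim D^{(n-4,3,1)}=\frac1{12}n^4-\frac56n^3+O(n^2)$.
\end{propn}

Proposition \ref{mueller} is needed only for the second term in Theorem \ref{main}. For the leading term we use the following case of James's asymptotic formula \cite[Theorem 1]{jmin}. We include a proof in order to have the error term.

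\begin{lemma}\label{gram}
We have $\dim D^{(n-4,3,1)}\geq n^4/12-O(n^3)$.
\end{lemma}

\begin{proof}
The dimension is the rank of the standard bilinear form on $S^{(n-4,3,1)}$. Let $u$ be a $(3,1)$-tableau with distinct entries from $\{4,\dots,n\}$, and let $e_u$ be the polytabloid obtained by placing $u$ below a first row which begins $1,2,3$. Write $e_u=e_u'+e_u''$, where $e_u'$ consists of the tabloids having $1$, $2$ and $3$ in the first row. Then $e_u'$ is a copy of the polytabloid of $u$. Since $\dim D^{(3,1)}=2$, the Gram matrix of the vectors $e'_u$ has rank $2\binom{n-3}4$. The vectors $e''_u$ are orthogonal to all of these and lie in a space of dimension $O(n^3)$, so they change the rank by $O(n^3)$.
\end{proof}

\subsection{The Brauer construction}\label{brauersec}

We need the Brauer construction \cite{broue}, applied to extensions as well as to homomorphisms. Let $V$ be an elementary abelian $2$-group and put $V_k=k\otimes_{\F_2}V$. Then $H^*(V,k)$ is the algebra of polynomial functions on $V_k$, with $H^1(V,k)=\Hom(V,k)$.

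Direct summands of permutation $kV$-modules are again permutation modules. For such a module $N$, set
\[
N(V)=N^V\Big/\sum_{W<V}\Tr_W^V(N^W).
\]
If $N$ has permutation basis $\Omega$, then $N(V)$ has the fixed points of $V$ on $\Omega$ as a basis, and $N^*(V)$ is naturally dual to $N(V)$.

\begin{lemma}\label{phi}
Suppose $N$ and $N'$ are permutation $kV$-modules and $\alpha\in\Ext^r_V(N,N')$. For $u\in\Hom_V(k,N)$ and $f\in\Hom_V(N',k)$, the Yoneda product $f\alpha u\in H^r(V,k)$ depends only on the images of $u$ and $f$ in $N(V)$ and $N'(V)^*$. The resulting element
\[
\Phi(\alpha)\in H^r(V,k)\otimes\Hom_k(N(V),N'(V))
\]
satisfies $\Phi(\beta\alpha)=\Phi(\beta)\Phi(\alpha)$ for every $\beta\in\Ext^s_V(N',N'')$ with $N''$ a permutation module.
\end{lemma}

\begin{proof}
Let $W<V$. Restriction from $H^*(V,k)$ to $H^*(W,k)$ is surjective, and its composite with corestriction is multiplication by $|V:W|=0$. So corestriction is zero. By Shapiro's lemma, every Yoneda product from $k$ to $k$ which passes through $k[V/W]$ is a corestriction, and therefore vanishes. A relative trace from $W$ factors through $k[V/W]$, which gives the first statement. For the second, write the identity of $N'$ as the sum of the projections onto the orbits of a permutation basis. Only the fixed points contribute to $f\beta\alpha u$.
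\end{proof}

For $\alpha\in\Ext^1_V(N,N')$ and $v\in V_k$, we write $\alpha(v):N(V)\to N'(V)$ for the value of $\Phi(\alpha)$ at $v$. This is linear in $v$. If $\alpha$ is the class of an extension $0\to N'\to X\to N\to0$ and $\tilde u\in X$ lifts $u\in N^V$, then
\begin{equation}\label{explicit}
f(\alpha(v)u)=f((v-1)\tilde u)\qquad\text{for }v\in V,\ f\in\Hom_V(N',k).
\end{equation}
If the extension is restricted from a larger group, and $h$ is an element of that group normalising $V$, then \eqref{explicit} shows that $h\alpha(v)h^{-1}=\alpha(hvh^{-1})$.

\section{A faithful module}\label{uppersec}

In this section we prove Theorem \ref{mainupper}. As in Schur's construction of the basic spin module, we use anticommuting generators. Here they are indexed by pairs of points.

\subsection{An overgroup of the double cover}

Let $\mathcal E$ be the set of $2$-element subsets of $\{1,\dots,n\}$, totally ordered by declaring that $d>e$ when the largest element of the symmetric difference $d\sd e$ lies in $d$. Let $\Gamma$ be the group generated by a central involution $z$ and elements $\gamma_e$ for $e\in\mathcal E$, with
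\[
\gamma_e^2=z^\varepsilon,\qquad\gamma_d\gamma_e=z\gamma_e\gamma_d\quad(d\neq e).
\]
The group $\sym n$ acts on $\Gamma$ by permuting the $\gamma_e$. Each element of $\Gamma\rtimes\sym n$ has a unique expression $z^a\gamma_Iw$ with $a\in\F_2$, $I\subseteq\mathcal E$ and $w\in\sym n$, where $\gamma_I$ is the product of the $\gamma_e$ for $e\in I$ in increasing order.

\begin{lemma}\label{embed}
There is a homomorphism $\hsym n\to\Gamma\rtimes\sym n$ with $z\mapsto z$ and $s_i\mapsto z^i\gamma_{\{i,i+1\}}(i,i+1)$.
\end{lemma}

\begin{proof}
Put $u_i=\gamma_{\{i,i+1\}}(i,i+1)$. Then $u_i^2=z^\varepsilon$, and $u_iu_j=zu_ju_i$ for $|i-j|>1$. Moreover
\[
u_iu_{i+1}u_i=\gamma_{\{i,i+1\}}\gamma_{\{i,i+2\}}\gamma_{\{i+1,i+2\}}(i,i+2),
\]
and $u_{i+1}u_iu_{i+1}$ is the same expression with the three generators of $\Gamma$ in reverse order. The two differ by $z^3=z$, so the elements $z^iu_i$ satisfy \eqref{rels}.
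\end{proof}

\subsection{Proof of the upper bound}

For $d,e\in\mathcal E$, let $b(d,e)\in\F_2$ be $1$, $\varepsilon$ or $0$ according as $d>e$, $d=e$ or $d<e$. Define $\F_2$-valued functions of $x=z^a\gamma_Iw$ by
\[
\psi(x)=a,\qquad\psi_e(x)=\sum_{d\in I}b(d,we),\qquad\psi_{d,e}(x)=b(wd,we).
\]
Let $R$ be the span of these functions and the constant function $1$.

\begin{proof}[Proof of Theorem \ref{mainupper}]
We let $\Gamma\rtimes\sym n$ act on functions by right translation. For $x=z^a\gamma_Iw$ we have
\[
x\gamma_d=z^a\gamma_I\gamma_{wd}w=z^{a+\psi_d(x)}\gamma_{I\sd\{wd\}}w.
\]
Hence, for $d\in\mathcal E$ and $y\in\sym n$,
\begin{align*}
\gamma_d\psi&=\psi+\psi_d,&\gamma_d\psi_e&=\psi_e+\psi_{d,e},&\gamma_d\psi_{e,e'}&=\psi_{e,e'},\\
y\psi&=\psi,&y\psi_e&=\psi_{ye},&y\psi_{e,e'}&=\psi_{ye,ye'}.
\end{align*}
Also $z\psi=\psi+1$, and $z$ fixes the other spanning functions. So $R$ is a module on which $z$ acts non-trivially, and by Lemma \ref{embed} it is a faithful $\hsym n$-module.

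It remains to bound the span of the functions $\psi_{d,e}$ modulo constants. If $d=e$, then $\psi_{d,e}$ is constant. If $d\setminus e=\{i\}$ and $e\setminus d=\{j\}$, then $\psi_{d,e}$ records whether $w(i)>w(j)$. These functions contribute at most $\binom n2$ dimensions.

Now suppose $d=\{i,j\}$ is disjoint from $e$, and put $A=d\cup e$. For $l\in A$, let $m_l$ be the function recording whether $w(l)=\max w(A)$. Then
\[
\psi_{d,e}=m_i+m_j,\qquad\sum_{l\in A}m_l=1.
\]
So each $4$-element set $A$ contributes a quotient of the space of even-weight vectors in $\F_2^A$ modulo the all-ones vector, which has dimension $2$. Adding the functions $1$, $\psi$ and $\psi_e$ gives $\dim R\leq2\binom n4+2\binom n2+2$.
\end{proof}

When $n$ is even, part of $R$ can be discarded.

\begin{propn}\label{evenupper}
If $n$ is even, then $\rdim_{\F_2}\hsym n\leq\frac1{12}n^4-\frac56n^3+O(n^2)$.
\end{propn}

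\begin{proof}
The module $(z-1)R$ is the trivial module of constant functions, so the principal block component of $R$ is faithful. The constants and the functions $\psi_{d,e}$ with $d\cap e=\varnothing$ span a submodule $R'$ of codimension $O(n^2)$. By the proof above, $R'/\F_2$ is a quotient of the module induced from the $\F_2(\sym4\times\sym{n-4})$-module $D^{(3,1)}\boxtimes\F_2$. Since $D^{(3,1)}$ has the same Brauer character as $S^{(2,2)}$, Pieri's rule shows that the induced module has the composition factors of
\[
S^{(n-4,2,2)}\oplus S^{(n-3,2,1)}\oplus S^{(n-2,2)}.
\]
The middle summand is outside the principal block by Lemma \ref{blocks}. The last has dimension $O(n^2)$, and the first has dimension $n(n-1)(n-4)(n-5)/12$.
\end{proof}

\section{The case $n=15$}\label{fifteen}

In this section we put
\[
D_0=k,\qquad D_2=S^{(13,2)},\qquad D_4=S^{(11,4)}.
\]
These are self-dual simple $k\alt{15}$-modules. Let $\calc$ be the class of $k\halt{15}$-modules whose composition factors are all among these three. Let $\hat P$ be the largest quotient of the projective cover of the trivial $k\halt{15}$-module which lies in $\calc$, and put $P=\hat P/(z-1)\hat P$. Our aim is to prove that $\hat P=P$. Unless another group is indicated, $\Ext$ is taken over $k\alt{15}$.

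\subsection{Permutation modules on subsets}

For $0\leq j\leq15$, let $M_j$ be the permutation module on the $j$-element subsets of $\{1,\dots,15\}$.

\begin{lemma}\label{split}
There are modules $Y_0,\dots,Y_4$ such that $M_j\cong Y_j\oplus Y_{j-1}$ for $0\leq j\leq4$, where $Y_{-1}=0$. The modules $Y_1$ and $Y_3$ have no component in the principal block, while
\[
Y_0\cong D_0,\qquad Y_2\cong D_0\oplus D_2,\qquad Y_4\cong D_0\oplus D_2\oplus D_4
\]
lie in the principal block.
\end{lemma}

\begin{proof}
Let $U$ send a subset to the sum of the subsets obtained by adding a point, and let $U'$ do the same by removing a point. Then $U^2=0$ and $UU'+U'U=15=1$. So the complex $(M_\bullet,U)$ is split exact, and we may take $Y_j=UM_j$.

The module $M_j$ has the same composition factors as $\bigoplus_{i\leq j}S^{(15-i,i)}$. By induction $Y_j$ accounts for the terms with $i\equiv j\pmod2$, and Lemma \ref{blocks} gives the statements about blocks. For even $j$, the module $Y_j$ is a block component of $M_j$, so it is self-dual. Its composition factors are self-dual and pairwise non-isomorphic, so every simple submodule splits off and $Y_j$ is semisimple.
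\end{proof}

For $1\leq a\leq7$, put $B_a=\{2a-1,2a\}$ and let $\tau_a$ be the transposition $(2a-1,2a)$. From now on we take
\[
V=\langle\tau_1,\dots,\tau_7\rangle\cap\alt{15}.
\]
Let $H\cong\sym7$ be the group which permutes $B_1,\dots,B_7$ preserving the order within each pair. Then $H$ lies in $\alt{15}$ and normalises $V$. We identify the $kH$-module $V_k$ with the subspace of vectors with coordinate sum zero in $k^7=\langle e_1,\dots,e_7\rangle$.

By Lemma \ref{split}, semisimple modules in $\calc$ restrict to permutation modules for $V$, so Section \ref{brauersec} applies to them. The next two lemmas show that the Brauer construction loses very little information about these modules.

\begin{lemma}\label{brauersimple}
We have $Y_3(V)=0$. The $kH$-modules $D_0(V)$, $D_2(V)$ and $D_4(V)$ are simple and pairwise non-isomorphic, and their direct sum is the permutation module on the $2$-element subsets of $\{1,\dots,7\}$.
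\end{lemma}

\begin{proof}
The orbits of $V$ on points are $B_1,\dots,B_7$ and $\{15\}$. So for $j=0,\dots,4$ the dimensions of $M_j(V)$ are $1,1,7,7,21$, and those of $Y_j(V)$ are $1,0,7,0,21$. Hence $D_0(V)$, $D_2(V)$ and $D_4(V)$ have dimensions $1$, $6$ and $14$. Their direct sum is $M_4(V)$, which is the stated permutation module. By Theorem \ref{twopart} this has just three composition factors, namely $S^{(7)}$, $S^{(6,1)}$ and $S^{(5,2)}$.
\end{proof}

Consequently, if $N\in\calc$ is semisimple, then $N(V)$ is a semisimple $kH$-module with $[N(V):k]=[N:k]$, and every $kH$-submodule of $N(V)$ has the form $N'(V)$ for a submodule $N'$ of $N$.

\begin{lemma}\label{inject}
Suppose $N,N'\in\calc$ are semisimple and $\alpha\in\Ext^1(N,N')$. If $\alpha(v)=0$ for all $v\in V$, then $\alpha=0$.
\end{lemma}

\begin{proof}
It suffices to show that $\Phi$ is injective on $\Ext^1(Y_4,Y_4)$. For $j\leq4$, the orbits of $\alt{15}$ on pairs $(A,A')$ of $j$-element sets are indexed by $l=|A\cap A'|$. By Shapiro's lemma, $\Ext^1(M_j,M_j)$ is the direct sum over these orbits of the spaces $\Hom(G_l,k)$, where $G_l$ is the stabiliser of $(A,A')$. Now $G_l$ has a perfect normal subgroup $\alt{15-2j+l}$ with quotient $\sym l\times\sym{j-l}\times\sym{j-l}$. So $\Hom(G_l,k)$ has a basis consisting of the parities of the permutations induced on those of the sets
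\begin{equation}\label{parts}
A\cap A',\qquad A\setminus A',\qquad A'\setminus A
\end{equation}
which have at least two elements. The dimensions of the spaces $\Hom(G_l,k)$ are as follows.
\[
\begin{array}{c|ccccc|c}
j&l=0&l=1&l=2&l=3&l=4&\dim\Ext^1(M_j,M_j)\\\hline
0&0&&&&&0\\
1&0&0&&&&0\\
2&2&0&1&&&3\\
3&2&2&1&1&&6\\
4&2&2&3&1&1&9
\end{array}
\]
By Lemma \ref{split} we have $\Ext^1(M_j,M_j)\cong\Ext^1(Y_j,Y_j)\oplus\Ext^1(Y_{j-1},Y_{j-1})$. Therefore
\[
\dim\Ext^1(Y_4,Y_4)=9-6+3=6.
\]

For $j=4$ and $l\in\{0,2,4\}$, we can choose $A$ and $A'$ to be unions of pairs $B_a$. The corresponding matrix entry of $\Phi$ is then the restriction map $\Hom(G_l,k)\to\Hom(V,k)$. This is injective, because the sets \eqref{parts} are disjoint unions of pairs and together use at most four of the seven pairs. So $\Phi$ has rank at least $2+3+1=6$ on $\Ext^1(M_4,M_4)$. It vanishes on $\Ext^1(Y_3,Y_3)$ because $Y_3(V)=0$, so it is injective on $\Ext^1(Y_4,Y_4)$.
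\end{proof}

\subsection{Radical layers}

For a module $M$, we write $L_r(M)=\rad^rM/\rad^{r+1}M$. The following proposition is the main step in the lower bound.

\begin{propn}\label{atmost}
Suppose $M\in\calc$ has head $k$, and that $(z-1)\rad^rM\subseteq\rad^{r+3}M$ for all $r\geq0$. Then $[M:k]\leq3$.
\end{propn}

\begin{proof}
Write $L_r=L_r(M)$. By hypothesis each $\rad^rM/\rad^{r+3}M$ is a module for $\alt{15}$. So the radical series defines classes $\alpha_r\in\Ext^1(L_r,L_{r+1})$ with $\alpha_{r+1}\alpha_r=0$. By Lemma \ref{phi}, we have $\alpha_{r+1}(v)\alpha_r(v)=0$ for every $v\in V_k$. Choosing a basis vector $u$ of $L_0(V)=k$, we obtain $kH$-homomorphisms
\[
\pi_r:\Lambda^rV_k\longrightarrow L_r(V),\qquad v_1\wedge\dots\wedge v_r\longmapsto\alpha_{r-1}(v_r)\cdots\alpha_0(v_1)u.
\]

\begin{description}
\item[Claim 1] Each $\pi_r$ is surjective.

The space $\sum_v\alpha_r(v)L_r(V)$ is a $kH$-submodule of $L_{r+1}(V)$, so it equals $N(V)$ for some submodule $N$ of $L_{r+1}$. By Lemma \ref{inject}, the image of $\alpha_r$ in $\Ext^1(L_r,L_{r+1}/N)$ is zero. The corresponding quotient of $\rad^rM$ is then semisimple, which forces $N=L_{r+1}$. The claim follows by induction on $r$.

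\item[Claim 2] The multiplicity $[L_r:k]$ is at most $1$ for $r=0,2,4,6$, and is zero otherwise.

Since $k^7\cong V_k\oplus k$, we have $\Lambda^r(k^7)\cong\Lambda^rV_k\oplus\Lambda^{r-1}V_k$. In characteristic $2$ the left-hand side is a transitive permutation module for $H$ when $0\leq r\leq7$. By induction, $\Hom_H(\Lambda^rV_k,k)$ has dimension $1$ for $r=0,2,4,6$ and is zero otherwise. Now use Claim 1 and the semisimplicity of $L_r(V)$.

\item[Claim 3] $L_6=0$.

Let $\sigma=(1+(1,2))(1+(3,4))(1+(5,6))\in kH$. Every $2$-element subset of $\{1,\dots,7\}$ is fixed by one of these three commuting transpositions. So $\sigma$ annihilates $L_3(V)$, by Lemma \ref{brauersimple}. Hence $\pi_3$ kills
\[
\sigma\big((e_1+e_7)\wedge(e_3+e_7)\wedge(e_5+e_7)\big)=(e_1+e_2)\wedge(e_3+e_4)\wedge(e_5+e_6).
\]
The three vectors on the right extend to a basis of the $6$-dimensional space $V_k$. So $\pi_6=0$, and $L_6=0$ by Claim 1.
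\end{description}
The proposition follows from Claims 2 and 3.
\end{proof}

Next we show that three trivial composition factors already occur in $P$. We deform the permutation action on all subsets, using the operator $1+d\otimes d$ with $d^2=0$. This is the symmetric braiding which appears in Venkatesh's work \cite{venk} on tensor categories in characteristic $2$.

\begin{propn}\label{atleast}
We have $[L_r(P):k]\geq1$ for $r=0$, $2$ and $4$.
\end{propn}

\begin{proof}
Consider the free $k[t]$-module on the set of all subsets of $\{1,\dots,15\}$, and define operators $d_i$ on it by $d_iA=A+(A\sd\{i\})$. These commute and have square zero. So the operators $\rho_{ij}=1+td_id_j$ for $i\neq j$ are commuting involutions, and they are permuted by the usual action of $\sym{15}$. The operators $(i,i+1)\rho_{i,i+1}$ therefore satisfy the Coxeter relations; for example, both sides of the braid relation equal $(i,i+2)\rho_{i,i+1}\rho_{i,i+2}\rho_{i+1,i+2}$. We use them to define a new action of $\sym{15}$.

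Each operator $d_id_j$ changes the size of a subset by at most $2$. Hence the infinite-dimensional spaces
\[
X^+=\langle t^rA:|A|\leq2r\rangle_k,\qquad X^-=\langle t^rA:|A|>8-2r\rangle_k
\]
are submodules. Let $X=X^+/(X^+\cap X^-)$, restricted to $\alt{15}$. The degree in $t$ gives a filtration $X=X_0\supset X_1\supset\dots\supset X_5=0$, with
\[
X_r/X_{r+1}\cong\bigoplus_{j\leq\min(2r,\,8-2r)}M_j.
\]
By Lemma \ref{split}, the principal block component of each of these layers is semisimple and lies in $\calc$. So the surjection $P\to k=X_0/X_1$ lifts to a homomorphism $P\to X$, and this sends $\rad^rP$ into $X_r$. Let $\theta_r:L_r(P)\to X_r/X_{r+1}$ be the induced map, and let $f_r:X_r/X_{r+1}\to M_0=k$ be the projection which takes the coefficient of $\varnothing$. We will show that $f_r\theta_r\neq0$ for $r=2$ and $4$.

Let $\alpha_r$ and $\beta_r$ be the extension classes between consecutive layers of $P$ and of $X$. Then $\theta_{r+1}\alpha_r=\beta_r\theta_r$. So by Lemma \ref{phi} it is enough to find $v_1,\dots,v_4\in V$ such that
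\begin{equation}\label{loop}
f_r\big(\beta_{r-1}(v_r)\cdots\beta_0(v_1)\varnothing\big)\neq0\qquad\text{for }r=2,4.
\end{equation}
For a $V$-invariant set $A$, put $\delta_aA=A+(A\sd B_a)$. This is the part of $d_{2a-1}d_{2a}A$ which is supported on $V$-invariant sets. So \eqref{explicit} shows that $\beta_r(\tau_a\tau_b)$ is $\delta_a+\delta_b$, followed by deletion of the sets which are too large for the next layer. A deleted set cannot return to $\varnothing$ by degree $4$, so we may ignore the deletions.

The operators $\delta_a$ commute and have square zero, and the coefficient of $\varnothing$ in $\delta_{a_1}\cdots\delta_{a_r}\varnothing$ is $1$ whenever $a_1,\dots,a_r$ are distinct. Take
\[
v_1=\tau_1\tau_2,\qquad v_2=\tau_2\tau_3,\qquad v_3=\tau_4\tau_5,\qquad v_4=\tau_5\tau_6.
\]
Since $(\delta_1+\delta_2)(\delta_2+\delta_3)=\delta_1\delta_2+\delta_1\delta_3+\delta_2\delta_3$, the left-hand side of \eqref{loop} is $3$ for $r=2$ and $9$ for $r=4$. Both are non-zero in $k$.
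\end{proof}

\subsection{The action of the centre}

We now compare the last two propositions.

\begin{propn}\label{key}
The element $z$ acts trivially on $\hat P$. Hence $[(z-1)N:k]=0$ for every $N\in\calc$.
\end{propn}

\begin{proof}
Suppose $(z-1)\hat P\neq0$. This module is a homomorphic image of $\hat P$, so it has head $k$. Put
\[
M=\hat P/\rad\big((z-1)\hat P\big),\qquad K=(z-1)M.
\]
Then $K\cong k$ and $M/K\cong P$, so $[M:k]\geq4$ by Proposition \ref{atleast}. Since $K$ is simple, $z-1$ annihilates $\rad M$. If we can show that $K\subseteq\rad^3M$, then Proposition \ref{atmost} applies to $M$ and gives a contradiction.

Certainly $K\subseteq\rad M$. Because $\halt{15}$ is perfect, $L_1(M)$ has no trivial composition factor. So $K\subseteq\rad^2M$ and $L_1(M)\cong L_1(P)$. If $K\nsubseteq\rad^3M$, then $[L_2(M):k]=[L_2(P):k]+1\geq2$. As $\rad M$ is a module for $\alt{15}$, this implies that
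\begin{equation}\label{two}
\dim\Ext^1(L_1(P),k)\geq2.
\end{equation}
Let $h_j=\dim\Ext^1(k,D_j)$, which equals $\dim\Ext^1(D_j,k)$ by self-duality. Then $[L_1(P):D_j]=h_j$, so the left-hand side of \eqref{two} is $h_0^2+h_2^2+h_4^2$. But Lemma \ref{split} and Shapiro's lemma give
\[
h_0+h_2+h_4\leq\dim\Ext^1(k,M_4)=\dim\Hom\big((\sym4\times\sym{11})\cap\alt{15},k\big)=1.
\]
This contradicts \eqref{two}. So $K\subseteq\rad^3M$, and the first statement is proved.

Now suppose $N\in\calc$ and $[(z-1)N:k]>0$. Then there is a non-zero homomorphism from the projective cover of $k$ to $(z-1)N$, and it lifts along the surjection $z-1:N\to(z-1)N$. The image of the lift is a quotient of $\hat P$ on which $z$ acts non-trivially, which is impossible.
\end{proof}

\section{Faithful modules for large $n$}

\subsection{Proof of the main result on composition factors}

For $n\geq15$, put
\[
\mathcal T_n=\{(n-j,j):0\leq j\leq4\},\qquad\mathcal T_n^+=\mathcal T_n\cup\{(n-3,2,1)\}.
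\]
The partitions of $n$ into distinct parts with $\la_1\geq n-4$ are $(n-4,3,1)$ and the members of $\mathcal T_n^+$.

\begin{lemma}\label{branch}
Suppose $n\geq16$. If $\la\in\mathcal T_n$, then every composition factor of the restriction of $D^\la$ to $\sym{n-1}$ has its label in $\mathcal T_{n-1}$. The same holds with $\mathcal T^+$ in place of $\mathcal T$.
\end{lemma}

\begin{proof}
By the branching rule, such a factor $D^\nu$ occurs in $S^\mu$ for some $\mu$ obtained by removing a node from $\la$. So $\nu$ dominates $\mu$. If $\la\in\mathcal T_n$, then $\nu$ has at most two parts and $\nu_2\leq4$. If $\la=(n-3,2,1)$, then $\nu_1\geq(n-1)-3$, so $\nu\in\mathcal T_{n-1}^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainlower}]
Suppose that every composition factor of $M$ has its label in $\mathcal T_n^+$. Since $M$ is faithful, $(z-1)M$ has a simple submodule $D^\la$, and $\la_1-\la_2\geq n-8\geq16$. Take a $\la$-tableau in which $1,\dots,16$ lie in columns of length $1$. Its polytabloid is fixed by $\sym{16}$ and generates $S^\la$, so it has non-zero image in $D^\la$. Hence the restriction of $(z-1)M$ to $\halt{16}$ has a trivial composition factor.

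Let $M'$ be the principal block component of the restriction of $M$ to $\halt{16}$. Then $[(z-1)M':k]>0$. By Lemmas \ref{branch} and \ref{blocks}, the composition factors of $M'$ have their labels in $\mathcal T_{16}$.

Now let $N$ be the principal block component of the restriction of $M'$ to $\halt{15}$. Again $[(z-1)N:k]>0$. By the same two lemmas, the composition factors of $N$ are labelled by $(15)$, $(13,2)$ or $(11,4)$. So $N\in\calc$, contrary to Proposition \ref{key}.
\end{proof}

\subsection{Proof of the main result on dimensions}

It remains to put the bounds together.

\begin{proof}[Proof of Theorem \ref{main}]
Taking $k$ to be the algebraic closure of $\F$, we have
\[
\rdim_k\halt n\leq\rdim_\F G\leq\rdim_{\F_2}\hsym n,
\]
where $\hsym n$ is a double cover containing $G$. So the upper bounds follow from Theorem \ref{mainupper} and Proposition \ref{evenupper}.

For the lower bounds, let $n$ be large. A simple $k\halt n$-module labelled by $\la$ has dimension at least $\frac12\dim D^\la$, and by Theorem \ref{james} this exceeds $n^4/2$ when $\la_1\leq n-5$. Since $D^{(n-4,3,1)}$ remains simple for $\alt n$, Theorem \ref{mainlower} gives
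\[
\rdim_k\halt n\geq\min\big\{\dim D^{(n-4,3,1)},\ n^4/2\big\}.
\]
Lemma \ref{gram} and, for even $n$, Proposition \ref{mueller} complete the proof.
\end{proof}

\end{document}
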